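\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\prob}{prob}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A short proof of the regular behaviour of the\\ maximal hypergraph chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m(n,r)$ be the least number of edges that an $n$-uniform hypergraph with no proper $r$-coloring can have. Cherkashin and Petrov showed that $m(n,r)/r^n$ converges for every fixed $n$, confirming a conjecture of Alon. We give a one-page proof, which derives this theorem from the inequality
\[
m(n,p(r+1))\geqslant p^n\, m(n,r).
\]
The method also gives a short proof of their theorem on list colorings, and shows that for $n=3$ the limit of $m(n,r)/r^n$ exceeds $0.629$.
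\end{abstract}

\section{Introduction}

Throughout, $n\geqslant 2$ is a fixed integer and $H=(V,E)$ is a finite \textit{$n$-uniform hypergraph}, so that $E$ is a family of $n$-element subsets of $V$. For $U\subseteq V$ we write $H[U]$ for the hypergraph induced on $U$ and $e(U)$ for its number of edges. A coloring of $V$ is \textit{proper} if no edge receives just one color, and $H$ is \textit{$r$-colorable} if it has a proper coloring with at most $r$ colors. The smallest number of edges in an $n$-uniform hypergraph that is not $r$-colorable is denoted by $m(n,r)$.

This note concerns the growth of $m(n,r)$ as $r\to\infty$. Other ranges of the parameters are covered in the survey~\cite{RC}.

\subsection{Upper bounds}

In any $r$-coloring of $(n-1)r+1$ vertices some color occurs $n$ times. The complete hypergraph on these vertices therefore shows that
\begin{equation}\label{upper}
m(n,r)\leqslant \binom{(n-1)r+1}{n}\leqslant (nr)^n .
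\end{equation}
The first inequality is sharp for graphs, and Erd\H{o}s~\cite{Erd} expected it to be sharp for every $n$ once $r$ is large. Alon~\cite{Alon} refuted this for large $n$ by means of Tur\'an numbers. In the same paper he conjectured that $m(n,r)/r^n$ converges.

\subsection{Lower bounds}

Alon's alteration argument~\cite{Alon} gives $m(n,r)\geqslant ((1-1/n)^n-o(1))\,r^n$. The coefficient of $r^n$ was raised to order $\sqrt n$ by the greedy method of Pluh\'ar~\cite{Pl}, and to order $n/\ln n$ by Akolzin and Shabanov~\cite{AS}. For $n=3$ the best coefficient known to us is $4/\mathrm{e}^2=0.541\ldots$, due to Cherkashin~\cite{Ch}. Our proofs use none of these bounds.

\subsection{List colorings}

A hypergraph is \textit{$r$-choosable} if, whenever each vertex is given a list of at least $r$ colors, there is a proper coloring in which each vertex takes a color from its list. Replacing ``colorable'' by ``choosable'' in the definition of $m(n,r)$ defines $m_c(n,r)$. Since the lists may all coincide, we have $1\leqslant m_c(n,r)\leqslant m(n,r)$.

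\subsection{Existence of the limit}

Cherkashin and Petrov~\cite{CP} proved that both $m(n,r)/r^n$ and $m_c(n,r)/r^n$ converge; we know of no other proof. They split the vertices of a hypergraph with $N$ edges into $p$ random parts and color the parts with disjoint palettes. This bounds only the \textit{total} number of edges inside the parts. Most of their work goes into the resulting recursion, which is handled by an induction over scales, a stability version of Jensen's inequality and Diophantine approximation. For lists, further lemmas are needed to absorb the error terms.

We keep two of their ideas: the disjoint palettes and, for lists, the random distribution of colors among the parts. The difference is that we first set aside $p-1$ vertices, which costs at most $p-1$ colors. After that \textit{each} part can be made to span at most $N/p^n$ edges. There is then no recursion to analyse, and convergence follows as in Fekete's lemma.

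The partition comes from a rounding argument of a known type, and we claim novelty only for its use in this problem. The argument is a form of pipage rounding~\cite{AgS,CCPV} and of the cycle cancelling of Lenstra, Shmoys and Tardos~\cite{LST}. The closest statement we know is due to Chekuri, Kulkarni, Mehta and Vondr\'ak~\cite[Theorem~1]{CKMV}, who cancel cycles in fractional allocations with submodular valuations. Our Lemma~\ref{two} is a two-agent counterpart of it for the supermodular cost $e(U)$. Partitions with few edges in each part and no deleted vertices were studied by Bollob\'as and Scott~\cite{BS}, and Lin and Zeng~\cite[Lemma~3.1]{LZ} apply a closely related rounding step to that problem for $n=3$. We do not rely on these results. The only outside result needed for the two convergence theorems is the Chernoff bound, and it is needed only for lists.

\paragraph{Structure of the paper.} Section~2 treats ordinary colorings and ends with a lower bound on the limit. Section~3 treats list colorings. Section~4 lists some open questions.

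\section{Colorings}

Everything rests on the following lemma. Parts of a partition are allowed to be empty.

\begin{lemma}\label{two}
Let $H=(V,E)$ have $N$ edges and let $q\in[0,1]$. Then there are disjoint sets $A,B\subseteq V$, covering all vertices but at most one, such that
\[
e(A)\leqslant q^nN \qquad\text{and}\qquad e(B)\leqslant (1-q)^nN .
\]
\end{lemma}

\begin{proof}
For $x\in[0,1]^V$ put
\[
P(x)=\sum_{h\in E}\ \prod_{v\in h}x_v, \qquad Q(x)=\sum_{h\in E}\ \prod_{v\in h}(1-x_v).
\]
The inequalities $P(x)\leqslant q^nN$ and $Q(x)\leqslant(1-q)^nN$ hold at $x=(q,\dots,q)$. Among all points of $[0,1]^V$ where both hold, take a point $x$ with the fewest coordinates in $(0,1)$.

Suppose that there are two such coordinates, $x_u$ and $x_w$. If we add $s$ to $x_u$ and $t$ to $x_w$, then $P$ and $Q$ change by
\[
a_1s+a_2t+a_3st \qquad\text{and}\qquad -b_1s-b_2t+b_3st
\]
respectively, where all $a_i$ and $b_i$ are non-negative. Take $(s,t)=(a_2,-a_1)$, or $(s,t)=(1,-1)$ if $a_1=a_2=0$. Then $(s,t)\neq(0,0)$, $a_1s+a_2t=0$ and $st\leqslant0$. Replacing $(s,t)$ by $(-s,-t)$ if necessary, we also have $b_1s+b_2t\geqslant0$. Thus adding any positive multiple of $(s,t)$ increases neither $P$ nor $Q$. Moving in this direction until one of the two coordinates first reaches $0$ or $1$, we contradict the choice of $x$.

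So $A=\{v: x_v=1\}$ and $B=\{v: x_v=0\}$ miss at most one vertex, and $e(A)\leqslant P(x)$, $e(B)\leqslant Q(x)$.
\end{proof}

\begin{lemma}\label{many}
Let $H=(V,E)$ have $N$ edges and let $p$ be a positive integer. Then $V$ has a partition into sets $X,V_1,\dots,V_p$ such that $|X|\leqslant p-1$ and $e(V_i)\leqslant N/p^n$ for every $i$.
\end{lemma}

\begin{proof}
For $p=1$ take $V_1=V$. For $p>1$ apply Lemma~\ref{two} with $q=1/p$ and put $V_p=A$. By induction, after deleting at most $p-2$ vertices from $B$ we can split the rest of $B$ into $p-1$ parts, each spanning at most $e(B)/(p-1)^n\leqslant N/p^n$ edges.
\end{proof}

\begin{theorem}[Cherkashin--Petrov]\label{main}
As $r\to\infty$, the ratio $m(n,r)/r^n$ tends to a finite positive limit $L_n$.
\end{theorem}

\begin{proof}
Let $H$ have fewer than $p^n\,m(n,r)$ edges, and partition it by Lemma~\ref{many}. Each $H[V_i]$ has fewer than $m(n,r)$ edges, so it is $r$-colorable. Use disjoint palettes for different parts and a new color for each vertex of $X$. This is a proper coloring of $H$ with fewer than $p(r+1)$ colors. Hence for all positive integers $p$ and $r$
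\begin{equation}\label{key}
m(n,R)\geqslant p^n\,m(n,r)\qquad\text{whenever } R\geqslant p(r+1).
\end{equation}
Fix $r$, put $p=\lfloor R/(r+1)\rfloor$ and let $R\to\infty$. We obtain
\[
\liminf_{R\to\infty}\frac{m(n,R)}{R^n}\geqslant\frac{m(n,r)}{(r+1)^n}>0 .
\]
Taking the upper limit over $r$ shows that the lower limit of $m(n,r)/r^n$ is at least its upper limit. So the limit exists and is positive, and it is finite by~\eqref{upper}.
\end{proof}

Coloring $X$ more economically, as in Alon's alteration argument, gives a formula for the limit.

\begin{corollary}\label{sup}
We have
\[
L_n=\sup_{r\geqslant1}\ \frac{m(n,r)}{\left(r+\frac1{n-1}\right)^n}.
\]
In particular, $L_3\geqslant 216/343>0.629$.
\end{corollary}

\begin{proof}
In the preceding proof each new color may be given to $n-1$ vertices of $X$. Therefore
\[
m\left(n,\ pr+\left\lceil\frac{p-1}{n-1}\right\rceil\right)\geqslant p^n\,m(n,r).
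\]
Dividing by $p^n$ and letting $p\to\infty$, we see that every term under the supremum is at most $L_n$. These terms tend to $L_n$, which proves the formula. Akolzin~\cite{Ak} showed that $m(3,3)\geqslant27$, so $L_3\geqslant 27/(7/2)^3=216/343$.
\end{proof}

\section{List colorings}

\begin{theorem}[Cherkashin--Petrov]\label{list}
As $r\to\infty$, the ratio $g(r):=m_c(n,r)/r^n$ tends to a finite positive limit.
\end{theorem}

To obtain disjoint palettes we now have to divide the colors among the parts. This is done at random, using the Chernoff bound in the following form~\cite[Theorem~4.5]{MU}.

\begin{proposition}\label{chernoff}
If $S$ is a binomial random variable with mean $\mu$ and $0<r<\mu$, then
\[
\prob\{S\leqslant r\}\leqslant\exp\left(-\frac{(\mu-r)^2}{2\mu}\right).
\]
\end{proposition}

The next lemma takes the place of~\eqref{key}.

\begin{lemma}\label{step}
If $r$ is sufficiently large in terms of $n$, then $g(R)\geqslant(1-r^{-1/4})^n g(r)$ for every integer $R\in[r^2,r^4]$.
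\end{lemma}

\begin{proof}
Put $p=\lceil(1-r^{-1/4})R/r\rceil$. It is enough to prove that $m_c(n,R)\geqslant p^n\,m_c(n,r)$. Note that $p\leqslant r^3$ and $pr/R=1-r^{-1/4}+O(1/r)$. Hence, uniformly in $R$,
\[
\mu:=R/p=r+(1+o(1))\,r^{3/4}.
\]

Let $H=(V,E)$ have $N<p^n\,m_c(n,r)$ edges, and give every vertex a list of $R$ colors. We must color $H$ properly from these lists. Isolated vertices may be ignored, so by~\eqref{upper} we may assume that $|V|\leqslant nN\leqslant n(nr^4)^n$.

Take the partition from Lemma~\ref{many} and distribute the vertices of $X$ among the sets $V_i$, at most one to each. This gives a partition of $V$ into $W_1,\dots,W_p$. Each $H[V_i]$ has fewer than $m_c(n,r)$ edges, so it is $r$-choosable. Consequently $H[W_i]$ is $(r+1)$-choosable: color the added vertex, if there is one, delete its color from the other lists, and then color $V_i$.

Assign every color to one of the $p$ parts, uniformly and independently. Let each vertex keep only those colors of its list that are assigned to its own part. The number of colors kept by a given vertex is binomial with mean $\mu$. By Proposition~\ref{chernoff}, the probability that some vertex keeps at most $r$ colors does not exceed
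\[
n(nr^4)^n\exp\left(-\left(\tfrac12+o(1)\right)\sqrt r\right),
\]
which is less than $1$ for large $r$. So for some assignment every vertex keeps at least $r+1$ colors. Color each $H[W_i]$ properly from the reduced lists. Different parts have no color in common, so the resulting coloring of $H$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}]
Let $r>16$ be large enough for Lemma~\ref{step}, and put $\varepsilon=r^{-1/4}<1/2$. Given $R\geqslant r^2$, choose $k\geqslant1$ with $r^{2^k}\leqslant R<r^{2^{k+1}}$. In the sequence
\[
r,\ r^2,\ r^4,\ \dots,\ r^{2^{k-1}},\ R
\]
every term after the first lies between the square and the fourth power of its predecessor. Applying Lemma~\ref{step} to consecutive terms and using $\sum_{j\geqslant0}\varepsilon^{2^j}\leqslant2\varepsilon$, we get
\[
g(R)\geqslant g(r)\prod_{j=0}^{k-1}\left(1-\varepsilon^{2^j}\right)^n\geqslant(1-2\varepsilon)^n g(r).
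\]
Thus
\[
\liminf_{R\to\infty} g(R)\geqslant\left(1-2r^{-1/4}\right)^n g(r)>0
\]
for all large $r$. Taking the upper limit over $r$ gives $\liminf g\geqslant\limsup g$. So the limit exists and is positive, and it is finite by~\eqref{upper}.
\end{proof}

\section{Further questions}

\begin{itemize}
\item By Corollary~\ref{sup} and~\eqref{upper} we have $216/343\leqslant L_3\leqslant4/3$, and a good enough lower bound on a single number $m(3,r)$ would narrow this gap. For instance, if the complete hypergraph on seven vertices is optimal, so that $m(3,3)=35$, then $L_3\geqslant40/49$. Is $L_3=4/3$, as the conjecture of Erd\H{o}s predicts?

\item Does~\eqref{key} hold for $m_c$, perhaps with $r+1$ replaced by $r+C_n$ for some constant $C_n$?

\item Cherkashin and Petrov~\cite{CP} point out that it is open whether $m_c(n,r)$ always equals $m(n,r)$. Are the limits in Theorems~\ref{main} and~\ref{list} equal?
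\end{itemize}

\end{document}
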